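\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Dim}{\underline{dim}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}[3]{\mathrm{Gr}_{#1}\tbinom{#2}{#3}}
\newcommand{\str}[1]{\mathcal{E}^{[#1]}}
\newcommand{\clstr}[1]{\overline{\mathcal{E}}^{[#1]}}

\begin{document}

\title[Quiver Grassmannians for gen-finite modules]{A short proof of the desingularisation theorem for quiver Grassmannians of gen-finite modules}
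\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pressland and Sauter desingularised the quiver Grassmannians of a gen-finite module $M$ using those of its intermediate extension $c(M)$ to a cogenerator-tilted algebra. We give a short, self-contained proof of their theorem. It rests on the observation that every quotient of $c(M)$ has the form $c(Y)/c(X)$, for modules $X\subseteq Y$ generated by $M$. The same observation shows that the non-empty quiver Grassmannians of $c(M)$ are irreducible, and also applies to the orbit closure of $M$.
\end{abstract}
\maketitle

\section{Introduction}

In characteristic zero, the singularities of any variety can be resolved, by Hironaka's theorem \cite{Hir}. Every projective variety is also a quiver Grassmannian $\Gr{A}{M}{d}$, the variety of submodules with dimension vector $d$ in a module $M$ over a finite-dimensional algebra $A$ (see for example \cite{Re}). One may therefore ask for a resolution built from $A$, $M$ and $d$. Following \cite{CBS}, we call a morphism a \emph{desingularisation} if it is projective, has smooth domain, and restricts to an isomorphism between dense open subsets.

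Cerulli Irelli, Feigin and Reineke \cite{CIFR} found such a construction for Dynkin quivers. It was extended to iterated tilted algebras of Dynkin type by Keller and Scherotzke \cite{KS}, and to all representation-finite algebras by Crawley-Boevey and Sauter \cite{CBS}. Pressland and Sauter \cite{PS} allow any algebra, and assume only that $M$ is \emph{gen-finite}: the category $\gen(M)$ of quotients of the modules $M^n$ has finitely many indecomposables up to isomorphism. Our purpose is to simplify the proof of their result.

Their construction runs as follows. Let $E$ be the sum of the indecomposable $A$-modules that are injective or lie in $\gen(M)$, one from each isomorphism class. Its \emph{cogenerator-tilted algebra} $B$ (Definition~\ref{d:B}) has an idempotent $e$ with $eBe=A$. The functor $L\mapsto eL$ has a left adjoint $\ell$ and a right adjoint $r$, and the image of the canonical map $\ell\to r$ is the \emph{intermediate extension} $c$ \cite{Ku}. In any quiver Grassmannian, let $\str{N}$ be the set of submodules with quotient isomorphic to $N$. By gen-finiteness, the irreducible components of $\Gr{A}{M}{d}$ have the form $\clstr{N_1},\dots,\clstr{N_t}$. Put $(d,s_i)=\Dim c(M)-\Dim c(N_i)$.

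\begin{introthm}[{\cite[Thm.~1]{PS}; see Corollary~\ref{c:main}}]\label{t:main}
Over any algebraically closed field, the maps $e\colon\Gr{B}{c(M)}{d,s_i}\to\Gr{A}{M}{d}$ send $\clstr{c(N_i)}$ to $\clstr{N_i}$, and together they give a desingularisation
\[p\colon\bigsqcup_{i=1}^t\clstr{c(N_i)}\longrightarrow\Gr{A}{M}{d}.\]
\end{introthm}

The difficulty lies in the smoothness of the quiver Grassmannians of $c(M)$. In \cite{PS}, one first shows that $c(E)$ is a cotilting module. Approximations and cotilting theory then provide a coresolution of each submodule $U\subseteq c(M)$, and a calculation with higher extension groups gives $\Ext^1_B(U,c(M)/U)=0$. Smoothness is deduced using representation schemes of a triangular matrix algebra over $B$.

We look at the quotient $c(M)/U$ instead. It embeds in an injective $B$-module, which has the form $c(Q)/c(X)$. The embedding comes from a map $g\colon M\to Q$, and putting $Y=X+g(M)$ produces an injective resolution
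\[0\to c(M)/U\to c(Q)/c(X)\to c(Q)/c(Y)\to0,\]
from which the vanishing of $\Ext^1_B(U,c(M)/U)$ can be read off. Smoothness then follows from a calculation with $2\times2$ block matrices. We need no tilting theory, approximations, higher extension groups or representation schemes. Nor do we need the bound on global dimension used in \cite{CIFR,KS,CBS}.

The resolution also parametrises the submodules of $c(M)$ by open subsets of vector spaces. This improves the equidimensionality in \cite[Thm.~5.1]{PS} to irreducibility.

\begin{introthm}[see Theorems~\ref{t:smooth} and~\ref{t:irr}]\label{t:intro-irr}
Every non-empty quiver Grassmannian of $c(M)$ is smooth and irreducible. In particular, $\clstr{c(N_i)}=\Gr{B}{c(M)}{d,s_i}$.
\end{introthm}

Equalities of this kind were proposed, in their respective settings, in \cite[Rem.~7.8]{CIFR} and \cite[\S1]{KS}. For nilpotent representations of a cyclic quiver, P\"utz and Reineke \cite{PR} show that the corresponding desingularisations are even towers of Grassmann bundles.

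Several of our ingredients are known, although we prove them again. The category $\cH$, the formula for $c$ and the description of injectives in Section~\ref{s:alg} come from \cite[\S\S3--4]{CBS} and \cite[\S3]{PS}, which build on \cite{CIFR}. The argument for birationality also follows these papers. Lemma~\ref{l:criterion} is the module version of Grothendieck's smoothness criterion for Quot schemes \cite{Gro}. Our contribution is the description of quotients in Lemma~\ref{l:key}, and the shorter route that it opens.

Sections~\ref{s:alg} and~\ref{s:desing} contain the whole proof of Theorem~\ref{t:main}. Section~\ref{s:more} is supplementary: there we prove irreducibility, allow larger cogenerators, and derive the desingularisation of orbit closures from \cite{PS}. The introduction to \cite{PS} recalls the stronger notion of a resolution that is an isomorphism over the entire smooth locus. That property is not what is proved there, and the example in Section~\ref{s:ex} shows that $p$ need not have it.

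Throughout, $\K$ is an algebraically closed field, algebras are basic and finite-dimensional, and modules are finite-dimensional left modules. We write $\D=\Hom_\K(-,\K)$. The variety $\Gr{A}{M}{d}$, all strata and their closures carry the reduced structure. Smoothness of Grassmannians over $B$ is proved for their natural scheme structure.

\section{Cogenerator-tilted algebras}\label{s:alg}

In this section $E$ is any basic cogenerating $A$-module, and $\Gamma=\End_A(E)^{\op}$. By a \emph{pair} we mean an inclusion $x=(X\subseteq Q)$ of $A$-modules, with $X\in\add E$ and $Q$ injective. For an $A$-module $N$, put
\[h(N,x)=\Hom_A(N,Q)/\Hom_A(N,X).\]

\begin{dfn}\label{d:B}
Let $E\subseteq Q(E)$ be an injective envelope, and $P=h(E,0\subseteq\D A)=\D E$. Let $T$ be the basic $\Gamma$-module with the same indecomposable summands as $P\oplus h(E,E\subseteq Q(E))$. The \emph{cogenerator-tilted algebra} of $E$ is $B=\End_\Gamma(T)^{\op}$, and $e\in B$ is the projection onto $P$.
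\end{dfn}

\begin{rem}
This is the module constructed in \cite[Lem.~2.7]{PS}. It is characterised there as the basic tilting module $T'$ that has $P$ as a summand and admits an exact sequence $0\to\Gamma\to T_0\to T_1\to0$ with $T_0\in\add P$ and $T_1\in\add T'$. To compare directly, note that $\Gamma\to T_0$ is induced by a map $f\colon E\to Q$ with $Q$ injective. As $\Ext^1_\Gamma(T_1,P)=0$, all maps $E\to\D A$ factor through $f$, so $f$ is a monomorphism. Hence $\add T'=\add(P\oplus T_1)=\add T$. We never use that $T$ is tilting.
\end{rem}

Each $\Gamma$-module $h(E,x)$ lies in $\add T$, and its defining presentation is a projective resolution. By Yoneda's lemma, the space of maps $h(E,x)\to h(E,x')$, for $x'=(X'\subseteq Q')$, is therefore
\[\cH(x,x')=\{f\in\Hom_A(Q,Q')\mid f(X)\subseteq X'\}\,/\,\Hom_A(Q,X').\]
So the pairs form a category $\cH$, equivalent to a full additive subcategory of $\add T$ containing an additive generator. We may thus identify $B$-modules with contravariant linear functors $L$ from $\cH$ to finite-dimensional vector spaces. Then $eL=L(0\subseteq\D A)$, and knowing $\Dim L$ is the same as knowing all the numbers $\dim L(x)$. The modules $I_x=\D\cH(x,-)$ satisfy
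\begin{equation}\label{e:yoneda}
\Hom_B(L,I_x)=\D L(x).
\end{equation}
They are injective, and every $B$-module embeds in one of them.

\begin{lem}\label{l:c}
We have $c(N)=\D h(N,-)$, naturally in $N$, and $e$ kills no non-zero submodule of $c(N)$. The functor $c$ preserves monomorphisms and epimorphisms.
\end{lem}

\begin{proof}
Put $F=\D h(N,-)$, so that $eF=\D\Hom_A(N,\D A)=N$. Given $x=(X\subseteq Q)$, choose a map $Q\to Q'$ with kernel $X$ and $Q'$ injective. The morphisms $(0\subseteq Q)\to x\to(0\subseteq Q')$ induce a surjection and an injection
\begin{equation}\label{e:sandwich}
\D\Hom_A(N,Q')\twoheadrightarrow F(x)\hookrightarrow\D\Hom_A(N,Q).
\end{equation}
A module killed by $e$ vanishes on $(0\subseteq Q)$ and $(0\subseteq Q')$, so $e$ kills no non-zero submodule or quotient of $F$. The adjunction maps $\ell(N)\to F\to r(N)$ become invertible on applying $e$. Hence the first is surjective and the second is injective. Their composite is the canonical map, so $F=c(N)$. The last claim holds because the outer terms of \eqref{e:sandwich} are exact in $N$.
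\end{proof}

In particular, we may regard $c(X)$ as a submodule of $c(Y)$ whenever $X\subseteq Y$.

\begin{lem}\label{l:inj}
Let $x=(X\subseteq Q)$ be a pair.
\begin{enumerate}
\item There is an isomorphism $c(Q)/c(X)\cong I_x$.
\item If $N$ is an $A$-module and $U\subseteq c(N)$ is a submodule, then every map $U\to c(Q)/c(X)$ is induced by $c(g)$ for some $g\colon N\to Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For any pair $x'=(X'\subseteq Q')$, the restriction map $h(Q,x')\to h(X,x')$ is surjective because $Q'$ is injective. Its kernel is $\cH(x,x')$ by definition. Dualising gives (1).

In (2) we may assume that $U=c(N)$, since $I_x$ is injective. The dual of a map $c(N)\to I_x$ is a natural transformation $\cH(x,-)\to h(N,-)$. By Yoneda's lemma it is given by $f\mapsto fg$ for some $g\colon N\to Q$. So it is the restriction of $\D c(g)\colon h(Q,-)\to h(N,-)$, as required.
\end{proof}

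\section{Desingularisation of quiver Grassmannians}\label{s:desing}

Now let $M$ be gen-finite, and let $E$ be as in the introduction. Thus every module in $\add E$ is the direct sum of a module in $\gen(M)$ and an injective module.

\begin{thm}\label{t:smooth}
For every $Z\in\gen(M)$ and every dimension vector $v$, the scheme $\Gr{B}{c(Z)}{v}$ is smooth.
\end{thm}

The proof consists of two lemmas.

\begin{lem}\label{l:key}
Let $Z\in\gen(M)$, and let $U\subseteq c(Z)$ be a submodule. There are modules $X\subseteq Y$ in $\gen(M)$ and a map $g\colon Z\to Y$, with $Y=X+g(Z)$, such that $c(g)$ induces an isomorphism
\[c(Z)/U\cong c(Y)/c(X).\]
Moreover, $\Ext^1_B(U,c(Z)/U)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:inj}(1), we can embed $c(Z)/U$ in $c(Q)/c(X)$ for some pair $(X\subseteq Q)$. An injective summand of $X$ splits off from $X$ and $Q$ simultaneously, without changing $c(Q)/c(X)$. So we may assume that $X\in\gen(M)$.

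By Lemma~\ref{l:inj}(2), the resulting map $c(Z)\to c(Q)/c(X)$ is induced by $c(g)$ for some $g\colon Z\to Q$. Put $Y=X+g(Z)$. This is a quotient of $X\oplus Z$, so $Y\in\gen(M)$, and $(Y\subseteq Q)$ is again a pair. Since $c$ preserves epimorphisms, $c(Y)$ is the sum of $c(X)$ and the image of $c(g)$. The image of our embedding is therefore $c(Y)/c(X)$, and we have an exact sequence
\[0\to c(Z)/U\to c(Q)/c(X)\to c(Q)/c(Y)\to0.\]
By Lemma~\ref{l:inj}(2), every map $U\to c(Q)/c(Y)$ lifts to $c(Q)$, and hence to the middle term. That term is injective, so $\Ext^1_B(U,c(Z)/U)=0$.
\end{proof}

\begin{lem}\label{l:criterion}
Let $L$ be a module over any algebra $B$, and let $U\in\Gr{B}{L}{v}$. If $\Ext^1_B(U,L/U)=0$, then the scheme $\Gr{B}{L}{v}$ is smooth at $U$.
\end{lem}

\begin{proof}
Choose a vector space decomposition $L=U\oplus V$, and let $b\in B$ act by $\left(\begin{smallmatrix}\alpha_b&\beta_b\\0&\delta_b\end{smallmatrix}\right)$. For a linear map $\varphi\colon U\to V$, put $F_b(\varphi)=\delta_b\varphi-\varphi\alpha_b-\varphi\beta_b\varphi$, so that
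\begin{equation}\label{e:conj}
\begin{pmatrix}1&0\\-\varphi&1\end{pmatrix}
\begin{pmatrix}\alpha_b&\beta_b\\0&\delta_b\end{pmatrix}
\begin{pmatrix}1&0\\\varphi&1\end{pmatrix}
=\begin{pmatrix}\alpha_b+\beta_b\varphi&\beta_b\\F_b(\varphi)&\delta_b-\varphi\beta_b\end{pmatrix}.
\end{equation}
Taking graphs identifies the scheme defined by the equations $F_b(\varphi)=0$ with a neighbourhood of $U$ in $\Gr{B}{L}{v}$.

We check the infinitesimal lifting criterion at $\varphi=0$. Let $(\Lambda,\mathfrak m)$ be a finite-dimensional commutative local $\K$-algebra, and let $0\neq\varepsilon\in\mathfrak m$ satisfy $\varepsilon\mathfrak m=0$. Suppose that $\varphi$ has entries in $\mathfrak m$ and solves the equations modulo $\varepsilon$. Then $F_b(\varphi)=\varepsilon z_b$ with $z_b\in\Hom_\K(U,V)$. Since \eqref{e:conj} is multiplicative in $b$ and $\varepsilon\varphi=0$, we have
\[z_{bb'}=z_b\alpha_{b'}+\delta_bz_{b'}.\]
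Thus $z$ is a cocycle representing a class in $\Ext^1_B(U,L/U)=0$. So $z_b=\delta_b\psi-\psi\alpha_b$ for some $\psi\in\Hom_\K(U,V)$ and all $b$. Now $F_b(\varphi-\varepsilon\psi)=0$, and $\varphi-\varepsilon\psi$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
By Lemma~\ref{l:key}, the hypothesis of Lemma~\ref{l:criterion} holds at every closed point.
\end{proof}

We turn to the map $p$. A non-empty stratum $\str{N}\subseteq\Gr{A}{M}{d}$ is irreducible, being the image of the open set of epimorphisms in $\Hom_A(M,N)$. It is locally closed, being locally the preimage of the orbit of $N$ under a map to a variety of modules. Only finitely many strata are non-empty, as $M$ is gen-finite. So the irreducible components are indeed closures $\clstr{N_1},\dots,\clstr{N_t}$ of strata.

\begin{cor}\label{c:main}
Each $\clstr{c(N_i)}$ is a connected component of $G_i=\Gr{B}{c(M)}{d,s_i}$, and $e$ maps it to $\clstr{N_i}$. The resulting map $p$ is a desingularisation.
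\end{cor}

\begin{proof}
For a submodule $W\subseteq M=ec(M)$, put
\[\sigma(W)=\{m\in c(M)\mid eBm\subseteq W\}.\]
This is the largest submodule $U\subseteq c(M)$ with $eU=W$. In particular it contains the kernel of the epimorphism $c(M)\to c(M/W)$. Its image in $c(M/W)$ is killed by $e$, and so is zero by Lemma~\ref{l:c}. Hence $c(M)/\sigma(W)\cong c(M/W)$.

If $W\in\str{N_i}$, it follows that $\sigma(W)\in\str{c(N_i)}\subseteq G_i$. By maximality and comparison of dimensions, $\sigma(W)$ is the only point of $G_i$ over $W$. Conversely, $e$ maps $\str{c(N_i)}$ into $\str{N_i}$, since it is exact and $ec(N_i)=N_i$.

Let $b_1,\dots,b_k$ be a basis of $eB$. Then $\sigma(W)$ is the kernel of
\[c(M)\to(M/W)^k,\qquad m\mapsto(b_jm+W)_j.\]
As $W$ varies over the reduced variety $\str{N_i}$, this is a map of vector bundles of constant rank. Its kernel is a subbundle, so $\sigma$ is a morphism on $\str{N_i}$. We conclude that $e\colon G_i\to\Gr{A}{M}{d}$ restricts to an isomorphism
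\[\str{c(N_i)}=e^{-1}(\str{N_i})\xrightarrow{\ \sim\ }\str{N_i}.\]
By continuity, it maps $\clstr{c(N_i)}$ to $\clstr{N_i}$.

Let $O_i$ be the set of points of $\str{N_i}$ lying on no other irreducible component. It is open in $\Gr{A}{M}{d}$ and dense in $\str{N_i}$. So $e^{-1}(O_i)\cong O_i$ is irreducible, open in $G_i$, and dense in $\str{c(N_i)}$. Its closure $\clstr{c(N_i)}$ is thus an irreducible component of $G_i$. By Theorem~\ref{t:smooth}, it is a connected component and is smooth.

Finally, $p$ is projective because its domain is. It is an isomorphism over the dense open set $\bigsqcup_iO_i$, whose preimage is also dense.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{rem}
If $M$ is cogen-finite, then $\D M$ is a gen-finite $A^{\op}$-module. Duality commutes with intermediate extension, and exchanges submodules with quotients. Applying Corollary~\ref{c:main} to $\D M$ therefore gives the dual desingularisation of \cite[\S5]{PS}, in which the strata record the isomorphism class of the submodule.
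\end{rem}

\section{Irreducibility and orbit closures}\label{s:more}

\subsection{Irreducibility}
We keep the notation of Section~\ref{s:desing}, and write $[X,Y]=\dim\Hom_A(X,Y)$.

\begin{thm}\label{t:irr}
For $Z\in\gen(M)$, every non-empty $\Gr{B}{c(Z)}{v}$ is irreducible.
\end{thm}

\begin{proof}
We first show, by a standard argument going back to Auslander, that a module $Y\in\gen(M)$ is determined up to isomorphism by $\Dim c(Y)$. Let $X_1,\dots,X_m$ be the indecomposables in $\gen(M)$. By Lemma~\ref{l:c}, the vector $\Dim c(Y)$ determines the numbers $[Y,X_j]$. So it suffices to see that the matrix $([X_i,X_j])$ is invertible. Fix $i$, choose a basis of the space of non-isomorphisms $X_i\to X_j$ for each $j$, and let $X_i\to C$ be the map with all of these as its components. Both $C$ and the cokernel $C'$ lie in $\gen(M)$. The image of $\Hom_A(C,X_j)\to\Hom_A(X_i,X_j)$ is the space of non-isomorphisms, so
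\[[X_i,X_j]-[C,X_j]+[C',X_j]=\delta_{ij}.\]
The rows of the matrix therefore span $\mathbb Z^m$, as required.

For $X,Y\in\gen(M)$, let $\Omega(X,Y)\subseteq\Hom_A(X\oplus Z,Y)$ be the open set of epimorphisms that are injective on $X$. For $f$ in this set, $c(f)$ is an epimorphism and is injective on $c(X)$, so its kernel projects injectively to $c(Z)$. Taking the image defines a morphism from $\Omega(X,Y)$ to the Grassmannian of submodules of $c(Z)$ with dimension vector $\Dim c(Z)+\Dim c(X)-\Dim c(Y)$.

Let $U,U'\in\Gr{B}{c(Z)}{v}$. By Lemma~\ref{l:key}, they lie in the images of some $\Omega(X,Y)$ and $\Omega(X',Y')$ respectively. Then $\Dim c(Y\oplus X')=\Dim c(Y'\oplus X)$, so $Y\oplus X'\cong Y'\oplus X$. Adding the identity of $X'$ in the first case, and that of $X$ in the second, shows that both points lie in the image of the irreducible variety $\Omega(X\oplus X',Y\oplus X')$. Thus $\Gr{B}{c(Z)}{v}$ is connected. Being smooth, it is irreducible.
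\end{proof}

\subsection{Larger cogenerators}
From now on, $E$ may be any basic cogenerator with $\gen(M)\subseteq\add E$.

\begin{pro}\label{p:larger}
Theorems~\ref{t:smooth} and~\ref{t:irr} remain true for such $E$, provided that $v$ is an integer combination of vectors $\Dim c(N)$ with $N\in\gen(M)$. Consequently, Theorem~\ref{t:main} also remains true.
\end{pro}

\begin{proof}
Minimality of $E$ was used only to embed $c(Z)/U$ in some $I_x$ with $x=(X\subseteq Q)$ and $X\in\gen(M)$. Start with an embedding in an arbitrary $I_x$. Let $X_0$ be the largest submodule of $X$ lying in $\gen(M)$, put $x_0=(X_0\subseteq Q)$, and let $\theta\colon x_0\to x$ be given by the identity of $Q$.

For $N\in\gen(M)$ we have $h(N,x_0)=h(N,x)$, so $c(N)(\theta)$ is bijective. Hence $U(\theta)$, a restriction of $c(Z)(\theta)$, is injective. By the assumption on $v$, its domain and codomain have the same dimension. So $U(\theta)$ is bijective, and then so is $(c(Z)/U)(\theta)$. By \eqref{e:yoneda}, our embedding factors through $I_{x_0}$.
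\end{proof}

\subsection{Orbit closures}
Assume that $\K$ has characteristic zero, and put $(d,s)=\Dim c(M)$. Let $R$ be the reduced variety of $B$-modules with dimension vector $(d,s)$ that are \emph{stable}, meaning that they embed in a power of $\D(eB)=c(\D A)$. By geometric invariant theory \cite[\S6.3]{CBS}, there is a geometric quotient $R/\Gl_s$, and $e$ induces a projective map $\pi$ from it to the variety of $A$-modules with dimension vector $d$. We write $\cO_L$ for the orbit of a module $L$.

The next result contains \cite[Thm.~2]{PS}. The idea of passing to a Grassmannian of submodules of an injective module goes back to Zwara \cite{Zw}. Like \cite{PS}, we quote his work for the connectedness of the fibres.

\begin{thm}
The variety $R$ is the stable locus of $\overline{\cO}_{c(M)}$, and $\pi\colon R/\Gl_s\to\overline{\cO}_M$ is a desingularisation with connected fibres.
\end{thm}

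\begin{proof}
Put $n=\dim c(M)$ and $Q=(\D A)^n$, so that every $L\in R$ embeds in $c(Q)$. Let $Z$ be the largest submodule of $Q$ lying in $\gen(M)$. Then $\dim L(Z\subseteq Q)=\dim c(M)(Z\subseteq Q)=0$. By \eqref{e:yoneda} and Lemma~\ref{l:inj}(1), every map $L\to c(Q)$ has image in $c(Z)$.

Let $V$ be the variety of all $(L,j)$ with $L\in R$ and $j\colon L\to c(Q)$ a monomorphism. It is the $\Gl_d\times\Gl_s$-bundle of frames over $\Gr{B}{c(Z)}{d,s}$, so it is smooth and irreducible by Proposition~\ref{p:larger}. On the other hand, $\Hom_B(L,c(Q))=\D(eL)^n$. This identifies $V$ with an open subset of a trivial vector bundle over $R$, meeting every fibre. So $R$ is smooth and irreducible. Lemma~\ref{l:inj}, applied to an injective envelope of $M$, gives $\Ext^1_B(c(M),c(M))=0$. A module without self-extensions has an open orbit by Voigt's lemma \cite{Ga}, so $\cO_{c(M)}$ is dense in $R$. This proves the first claim, and shows that $\pi$ has image $\overline{\cO}_M$.

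If an automorphism $a$ of $L\in R$ is the identity on $eL$, then $e$ kills the image of $a-1$, so $a=1$. Thus $\Gl_s$ acts freely. By Luna's slice theorem \cite{Lu}, $R\to R/\Gl_s$ is a principal bundle, and so $R/\Gl_s$ is smooth.

A stable module $L$ embeds canonically in $r(eL)$, with image containing $c(eL)$. If $eL\cong M$, comparing dimensions gives $L=c(eL)$. So $\pi$ is bijective over the smooth open set $\cO_M$. In characteristic zero, Zariski's main theorem makes it an isomorphism there. Finally, the orbit closure of a gen-finite module is unibranch, and any desingularisation of a unibranch variety has connected fibres \cite[Thm.~1.2(3), Lem.~4.1(1)]{Zw}.
\end{proof}

\section{Example}\label{s:ex}

We show that $p$ need not be an isomorphism over the whole smooth locus, a phenomenon already discussed for this quiver in \cite[\S8]{CIFR}. Let $A$ be the path algebra of $1\to2$, and let $M$ be the inclusion of a plane $H$ in $\K^3$. Then $\gen(M)$ contains all $A$-modules, and the only non-injective indecomposable is the simple module at $2$. The algebra $B$ is the path algebra of $1\to\circ\to2$, and Lemma~\ref{l:c} gives
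\[c\big(V_1\xrightarrow{f}V_2\big)=\big(V_1\twoheadrightarrow f(V_1)\hookrightarrow V_2\big).\]

Take $d=(0,2)$. Then $\Gr{A}{M}{d}\cong\mathbb P^2$ is the smooth variety of planes $W\subseteq\K^3$. For $W\neq H$, the quotient $N=M/W$ is a surjection $\K^2\to\K$. Listing the vertices in the order $1,\circ,2$, we find
\[\Dim c(M)-\Dim c(N)=(2,2,3)-(2,1,1)=(0,1,2).\]
By Theorem~\ref{t:intro-irr}, the domain of $p$ is the whole Grassmannian of $c(M)$ for this dimension vector. Its points are the planes $W$ together with a line in $W\cap H$. Hence $p$ is the blow-up of $\mathbb P^2$ at the point $H$.

\end{document}
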